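\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}

\title{Congestion and Memory Effects for the Three-Dimensional\\
Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

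\begin{document}
\maketitle
\begin{small}
\begin{center}{\bf Abstract}\end{center}
We consider the compressible Navier--Stokes equations on the three-dimensional
torus. The shear viscosity is constant, while the pressure and the bulk viscosity
blow up at the maximal density like $\ep(1-\rho)^{-\gamma}$ and
$\ep(1-\rho)^{-\beta}$. For all $\gamma,\beta>1$ we construct global weak
solutions for large data with vacuum. We prove that, as $\ep\to0$, they converge
to solutions of a free/congested system, which has memory if $\gamma\le\beta-1$
and has none otherwise. The density converges strongly. Bresch, Ne\v casov\'a and
Perrin obtained this classification for flows without inertia and left the
Navier--Stokes case open.

\bigskip
\noindent{\bf Keywords:} Compressible Navier--Stokes Equations; Singular Bulk
Viscosity; Hard Congestion Limit; Memory Effect.

\medskip
\noindent{\bf MSC:} 35Q35, 35B25, 76N10, 76T20.
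\end{small}

\section*{Introduction}

The density of a suspension, a granular mixture or a crowd cannot exceed a
packing value, here normalized to $1$. \emph{Soft} models enforce this bound
through constitutive laws that are singular at $\rho=1$. \emph{Hard} models
impose it as a constraint, and the flow is incompressible where the constraint is
saturated. This paper concerns the passage from the former to the latter for the
system
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\kappa\big(\partial_t(\rho u)+\Div(\rho u\otimes u)\big)+\nabla p_\ep(\rho)
-\nabla(\lambda_\ep(\rho)\Div u)-2\mu\Div\D(u)+ru=f
\end{cases}
\end{equation}
in $Q=(0,T)\times\TT$. Here $\D(u)$ is the symmetric gradient and
\begin{equation}\label{laws}
p_\ep(\rho)=\ep\Big(\frac{\rho}{1-\rho}\Big)^\gamma,\qquad
\lambda_\ep(\rho)=\ep\Big(\frac{\rho}{1-\rho}\Big)^\beta,\qquad \gamma,\beta>1 .
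\end{equation}
The choice $\kappa=1$, $r=0$ gives the Navier--Stokes equations, and $\kappa=0$,
$r>0$ gives the Brinkman equations. The internal energy and the potential of the
bulk viscosity are
\[
H_\ep(\rho)=\frac{\ep}{\gamma-1}\frac{\rho^\gamma}{(1-\rho)^{\gamma-1}},\qquad
\Lambda_\ep(\rho)=\frac{\ep}{\beta-1}\frac{\rho^\beta}{(1-\rho)^{\beta-1}} .
\]
Formally, the mass equation implies
\begin{equation}\label{bulk}
-\lambda_\ep(\rho)\Div u=\partial_t\Lambda_\ep(\rho)+\Div(\Lambda_\ep(\rho)u).
\end{equation}
If $p$ and $\Lambda$ are the limits of $p_\ep(\rho)$ and $\Lambda_\ep(\rho)$, the
expected hard model is therefore
\begin{equation}\label{limit}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\qquad 0\le\rho\le1,\quad p\ge0,\quad\Lambda\ge0,\\
\kappa\big(\partial_t(\rho u)+\Div(\rho u\otimes u)\big)+\nabla p+\nabla\Pi
-2\mu\Div\D(u)+ru=f,\\
\partial_t\Lambda+\Div(\Lambda u)=\Pi .
\end{cases}
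\end{equation}
The last equation describes a memory effect. Whether it is active depends on
which of $p_\ep$ and $\Lambda_\ep$ is more singular, that is, on the sign of
$1+\gamma-\beta$.

For $\kappa=0$ this picture was established by {\sc Bresch, Ne\v casov\'a} and
{\sc Perrin}~\cite{BNP}, who proposed the three-dimensional Navier--Stokes
equations as a further problem. We solve that problem on the torus, for the same
range of exponents.

When $\kappa=0$, the effective flux $F=(2\mu+\lambda_\ep)\Div u-p_\ep$ is given
by an elliptic equation, and under the assumptions of~\cite{BNP} it is bounded in
$x$. Inertia destroys this property, with three consequences.
\begin{itemize}
\item At fixed $\ep$, the pressure could concentrate. We exclude this by showing
that few trajectories come close to $\rho=1$.
\item As $\ep\to0$, the stress~\eqref{bulk} has no known $L^1$ bound, so the
momentum could oscillate in time. We exclude this using the constraint.
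\item In the memory regime, a dust of vacuum could appear inside the congested
phase and destroy the relation $(1-\rho)\Lambda=0$. We show that this would force
a logarithmic singularity of the momentum potential along trajectories. A
capacity-type estimate then rules out such singularities.
\end{itemize}

Section~\ref{s:main} states the results and Section~\ref{s:hist} compares them
with earlier work. Section~\ref{s:struct} contains the basic identities and the
approximate system, and Section~\ref{s:exist} proves existence at fixed $\ep$.
The part of the limit $\ep\to0$ that is common to all exponents is in
Section~\ref{s:time}. The regimes $\gamma>\beta-1$ and $\gamma\le\beta-1$ are
treated in Sections~\ref{s:press} and~\ref{s:mem}.

\section{Main results}\label{s:main}

Throughout, $\mu>0$, $\kappa\ge0$, $r\ge0$, $\kappa+r>0$, $0<\ep\le1$ and
$f\in L^2(Q)$. The torus has volume $1$, $\mean{\cdot}$ is the spatial mean, and
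$L^qL^s=L^q(0,T;L^s(\TT))$. We write
\[
\theta=\Div u,\qquad \cD a=\partial_ta+\Div(au),\qquad \dot a=\cD a-a\theta .
\]
Evolution equations are meant in the sense of distributions on $[0,T)\times\TT$,
initial values included. The data satisfy
\begin{equation}\label{data}
0\le\rho^0<1\ \text{a.e.},\quad \mean{\rho^0}>0,\quad
E^0:=\int\Big(\frac\kappa2\rho^0|u^0|^2+H_\ep(\rho^0)\Big)<\infty,\quad
\Lambda_\ep(\rho^0)\in L^2 .
\end{equation}

\begin{df}\label{def}
A \emph{weak solution} of~\eqref{NS} is a pair $(\rho,u)$ with
\[
0\le\rho<1\ \text{a.e.},\qquad u\in L^2H^1,\qquad p_\ep(\rho)\in L^1(Q),\qquad
\Lambda_\ep(\rho)\in L^\infty L^2,
\]
which solves~\eqref{NS} with the bulk stress written as in~\eqref{bulk}, and
which satisfies for a.e.\ $t$
\begin{equation}\label{energy}
\int\Big(\frac\kappa2\rho|u|^2+H_\ep(\rho)\Big)(t)
+\int_0^t\!\!\int\big(2\mu|\D(u)|^2+\lambda_\ep(\rho)\theta^2+r|u|^2\big)
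\le E^0+\int_0^t\!\!\int f\cdot u .
\end{equation}
\end{df}

Renormalizing the mass equation gives
$\cD\Lambda_\ep(\rho)=-\lim_{k\to\infty}\min(\lambda_\ep(\rho),k)\,\theta$ in the
sense of distributions. If $\lambda_\ep(\rho)\in L^1(Q)$, then
$\lambda_\ep(\rho)\theta\in L^1(Q)$ by~\eqref{energy}, and Definition~\ref{def}
is the usual formulation.

\begin{thm}\label{thm1}
Let $\gamma,\beta>1$ and assume~\eqref{data}. Then~\eqref{NS} has a weak solution
on $(0,T)$, for every $T>0$. If $\gamma\ge\beta$ or $\beta\ge10/9$, every weak
solution satisfies $\lambda_\ep(\rho)\in L^1(Q)$.
\end{thm}

For the congestion limit we consider data satisfying~\eqref{data} and, as
$\ep\to0$,
\begin{equation}\label{data2}
\begin{gathered}
E^0_\ep\le C,\qquad \rho^0_\ep\to\rho^0\text{ in }L^1,\qquad
0<\mean{\rho^0}<1,\qquad \kappa\rho_\ep^0u^0_\ep\wto\kappa m^0\text{ in }L^2,\\
\text{if }\gamma\le\beta:\qquad \|\Lambda_\ep(\rho^0_\ep)\|_{L^2}\le C,\qquad
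\Lambda_\ep(\rho^0_\ep)\to\Lambda^0\text{ in }L^1 .
\end{gathered}
\end{equation}
If $\gamma>\beta$ we set $\Lambda^0=0$. Let $(\omega_k)$ be a standard
nonnegative mollifier in $x$.

\begin{thm}\label{thm2}
Let $\gamma,\beta>1$, assume~\eqref{data2}, and let $(\rho_\ep,u_\ep)$ be any
weak solutions of~\eqref{NS}. Along a subsequence,
\begin{gather*}
\rho_\ep\to\rho\ \text{ in }L^q(Q)\text{ for all }q<\infty,\qquad
\Lambda_\ep(\rho_\ep)\to\Lambda\ \text{ in }L^1(Q),\\
u_\ep\wto u\ \text{ in }L^2H^1,\qquad
\kappa\sqrt{\rho_\ep}\,(u_\ep-u)\to0\ \text{ in }L^2(Q),
\end{gather*}
and $p_\ep(\rho_\ep)\wto p$ as measures on $[0,T]\times\TT$. The limit
solves~\eqref{limit} with data $(\rho^0,\kappa m^0,\Lambda^0)$, and the following
relations hold.

\smallskip
\noindent{\rm I)} Memory regime $\gamma\le\beta-1$: $\Lambda\in L^\infty L^2$,
$(1-\rho)\Lambda=0$ a.e., and
\[
p=0\quad\text{if }\gamma<\beta-1,\qquad\qquad
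p=(\beta-1)\Lambda\quad\text{if }\gamma=\beta-1 .
\]
\noindent{\rm II)} Pressure regime $\gamma>\beta-1$: $\Lambda=0$, and
$(1-\rho)p=0$ in the sense that
\begin{equation}\label{excl}
\lim_{k\to\infty}\int(T-t)\,(1-\rho*\omega_k)\,dp=0 .
\end{equation}
If moreover $\kappa=0$, the restriction of $p$ to $Q$ belongs to $L^2(Q)$ and
$(1-\rho)p=0$ a.e.
\end{thm}

\begin{remark}
For $\kappa=0$ these theorems give the existence result and the three limit
systems of~\cite[Theorems 1.1 and 1.2]{BNP}, with $f$ only in $L^2(Q)$. They add
strong convergence, and they settle for that system the question of the
integrability of $p$ raised in~\cite[Remark~1]{BNP}. The strong convergence of
the data in~\eqref{data2} is not listed in~\cite{BNP}. A condition of this kind
is needed, since weak limits of oscillating data need not satisfy
$(1-\rho^0)\Lambda^0=0$.
\end{remark}

\begin{remark}
In the range $1<\gamma<\beta<10/9$ we do not prove that
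$\lambda_\ep(\rho)\Div u$ is integrable. It is then the principal value described
after Definition~\ref{def}. We do not address uniqueness or domains with
boundary.
\end{remark}

\section{Historical remarks}\label{s:hist}

\noindent{I -- \it Constant viscosities.}
{\sc Lions} and {\sc Masmoudi}~\cite{LMa} derived the viscous hard model without
memory from the pressure $\rho^\gamma$, $\gamma\to\infty$. {\sc Perrin} and
{\sc Zatorska}~\cite{PZ} derived it from a singular pressure with $\gamma>3$.
Weak solutions with a singular pressure are known for $\gamma\ge3$
({\sc Feireisl, Zhang}~\cite{FZ}) and for $\gamma>5/2$ ({\sc Feireisl, Lu,
M\'alek}~\cite{FLM}). The latter is still the range used in~\cite{CO}.
Theorem~\ref{thm1} shows that a singular bulk viscosity lowers this threshold
to~$1$.

\medskip
\noindent{II -- \it Density-dependent bulk viscosity.}
With constant shear viscosity, the large-data theory of {\sc Vaigant} and
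{\sc Kazhikhov}~\cite{VK} is two-dimensional, as are its recent
extensions~\cite{FJLL,FHL}. In three dimensions, {\sc Zhang}~\cite{Z} treats data
of small energy. We know of no earlier result for general large data.

\medskip
\noindent{III -- \it Memory effects.}
{\sc Lefebvre-Lepot} and {\sc Maury}~\cite{LM} predicted that a singular
viscosity produces memory. One-dimensional results are in~\cite{PW,CNPZ}.
{\sc Perrin}~\cite{P} treats several dimensions with inertia, when a singular
shear viscosity is tied to the bulk viscosity by the Bresch--Desjardins relation
and a drag is present. The density then has a gradient bound, which is not
available for~\eqref{NS}. The closest work is~\cite{BNP}.

\medskip
\noindent{IV -- \it Methods.}
We combine a primitive of the viscosity with the potential of the momentum, as
in~\cite{VK}. The effective flux and commutator arguments come from
{\sc Lions}~\cite{L}. Compactness arguments whose coefficients are integrable
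only along trajectories appear in {\sc Bresch} and {\sc Jabin}~\cite{BJ}. The
dissipation is also used to control crossings of density levels in~\cite{FJLL}.
Section~\ref{s:press} adapts~\cite{LMa}.

\section{Structural properties and approximate system}\label{s:struct}

A bar denotes a weak limit, taken along a subsequence. For a sequence
$(\rho_n,u_n)$, the operator $\cD$ and the dot refer to $u_n$. We omit the
argument $\rho$ in $p(\rho)$, $\Lambda(\rho)$, etc.\ when no confusion can arise.

\subsubsection*{Transport and compactness tools}

Let $u\in L^2H^1$, and let $\rho\ge0$ in $L^\infty L^2$ solve $\cD\rho=0$. By the
superposition principle~\cite[Theorem 8.2.1]{AGS}, there is a finite measure
$\PP$ on the absolutely continuous solutions of $X'=u(t,X)$ under which $X(t)$
has distribution $\rho(t)\,dx$. ``Almost every trajectory'' refers to $\PP$.

\begin{lem}\label{l:chain}
{\rm(a)} Let $a\in L^2(Q)^k$ have initial value $a^0\in L^2$ and satisfy
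$\dot a\in L^1(Q)$. Then $a\in C([0,T];L^1)$, and
$\Phi(a)\,\dot{}=\nabla\Phi(a)\cdot\dot a$ for every $\Phi\in C^1$ with bounded
gradient.

{\rm(b)} Let $a$ be bounded with $\dot a\le g$. Assume that $g\in L^2(Q)$, or
that $g\in L^1(Q)$ and $\rho$ is bounded. Then on almost every trajectory
\[
a(t,X(t))\le a^0(X(0))+\int_0^tg(s,X(s))\,ds\quad\text{for a.e. }t,
\]
with equality if $\dot a=g$.
\end{lem}

\begin{proof}
By the lemma of {\sc DiPerna} and {\sc Lions}~\cite{DL}, the commutator
$u\cdot\nabla(a*\omega_k)-(u\cdot\nabla a)*\omega_k$ tends to $0$ in $L^1(Q)$,
and in $L^2(Q)$ if $a$ is bounded. Apply the classical chain rule to
$a*\omega_k$ and let $k\to\infty$. In (b) the errors tend to $0$ in
$L^1(\rho\,dx\,dt)$. The continuity in time follows by applying the chain rule to
$|a*\omega_k-a*\omega_l|$.
\end{proof}

We also use (a) for products and for piecewise $C^1$ functions of $\rho$. This is
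justified by truncation and regularization, since all the terms that occur are
integrable.

Call a sequence \emph{slow} if it is bounded in $L^\infty L^2$ and its time
derivative is bounded in $L^1W^{-m,1}$ for some $m$.

\begin{lem}\label{l:slow}
A slow sequence $(a_n)$ is relatively compact in $L^2H^{-1}$. One has
$\ov{ac}=\bar a\,\bar c$ in each of the following cases:
\begin{itemize}
\item $(c_n)$ is bounded in $L^2H^1$;
\item $(a_n)$ is bounded in $L^\infty(Q)$, and $(c_n)$ is equi-integrable and
bounded in $L^1W^{1,1}$.
\end{itemize}
\end{lem}

\begin{proof}
The compactness is the Aubin--Lions--Simon lemma~\cite{S}, and it gives the first
case. In the second case, $c_n-c_n*\omega_k\to0$ in $L^1(Q)$ uniformly in $n$.
For fixed $k$ and smooth $\varphi$, the sequence $(\varphi a_n)*\omega_k$
converges boundedly in measure. Compare~\cite[Lemma 5.1]{L}.
\end{proof}

\subsubsection*{Truncated laws and the main identity}

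Let $\tilde p_\delta$ equal $p_\ep$ on $[0,1-\delta]$ and continue it by its
tangent line on $[1-\delta,\infty)$. The truncated laws are
\[
p_\delta(s)=\tilde p_\delta(s)+(s-1)_+^{12},\qquad
\lambda_\delta(s)=\lambda_\ep(\min(s,1-\delta)).
\]
They are nondecreasing, and they lie below $p_\ep$, $\lambda_\ep$ on $[0,1)$. If
$(p,\lambda)$ is the singular or the truncated pair, put
\[
H(s)=s\int_0^s\frac{p(z)}{z^2}dz,\quad
\Lambda(s)=s\int_0^s\frac{\lambda(z)}{z^2}dz,\quad
\Theta(s)=\int_0^s\frac{\lambda(z)}{z}dz,\quad \nu=\frac1{2\mu+\lambda}.
\]
Note that $\Theta\le\Lambda\le Cs(1+\Theta)$. A weak solution of the truncated
system is a solution with $0\le\rho\in L^{13}(Q)$ and $u\in L^2H^1$ that
satisfies the energy inequality.

Let $M=\mean{\rho^0}\in(0,1)$. The constants in this subsection depend on upper
bounds for $E^0$, $1/M$ and $1/(1-M)$, but not otherwise on $\ep$ or $\delta$. If
$r>0$ they remain bounded as $\kappa\to0$. The energy inequality and the
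Poincar\'e inequality (weighted by $\rho$ if $r=0$) give
\begin{equation}\label{en}
\|u\|_{L^2H^1}+\|\sqrt\lambda\,\theta\|_{L^2(Q)}
+\|\kappa\rho|u|^2+H+\rho^{12}\|_{L^\infty L^1}\le C .
\end{equation}
With $\cR_{ij}=\partial_i\partial_j\Delta^{-1}$, define
\begin{gather*}
\xi=\Delta^{-1}\Div(\rho u),\qquad \zeta=\mean{\Lambda}-\kappa\xi,\qquad
\sigma=\Theta(\rho),\qquad Y=\sigma-\zeta,\\
S=\Delta^{-1}\Div(f-ru),\qquad G=S-u\cdot\nabla\zeta-\kappa\cR:(\rho u\otimes u),
\qquad K=G+\mean{p}.
\end{gather*}

\begin{lem}\label{l:Y}
Every weak solution, singular or truncated, satisfies
\begin{equation}\label{Y}
\dot Y=2\mu\theta+K-p .
\end{equation}
Moreover, $G$ is bounded in $L^{4/3}(Q)\cap L^1W^{1,4/3}$ and $\nabla\zeta$ is
bounded in $L^\infty L^{24/13}\cap L^2L^4$. If $\rho\le1$, then $\nabla\zeta$ is
bounded in $L^\infty L^2\cap L^2L^6$.
\end{lem}

\begin{proof}
Applying $\Delta^{-1}\Div$ to the momentum equation gives
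\[
\kappa\dot\xi+\cD\Lambda-\Dt\mean\Lambda+p-\mean p=2\mu\theta+G .
\]
Since $s(\Lambda-\Theta)'=\Lambda$, we have $(\Lambda-\sigma)\,\dot{}=-\Lambda\theta$,
that is, $\cD\Lambda=\dot\sigma$. For the singular law this is obtained by using
$\lambda_\delta$ first and letting $\delta\to0$, which is allowed because
$\Lambda\in L^2(Q)$. This proves~\eqref{Y}.

The bounds on $\nabla\zeta$ follow from~\eqref{en}. They bound
$u\cdot\nabla\zeta$ in $L^2L^{24/17}$, while $\kappa\rho u\otimes u$ is bounded
in $L^\infty L^1\cap L^1L^{12/5}\subset L^{19/12}(Q)$. Finally,
$G-S=\kappa\sum_{i,j}[u_i,\cR_{ij}](\rho u_j)$, and
\[
\|[u_i,\cR_{ij}]g\|_{W^{1,4/3}}\le C\|u\|_{H^1}\|g\|_{L^4}
\]
by the Coifman--Meyer commutator estimate (\cite{CM}, see also
\cite[Chapter 5]{L}).
\end{proof}

Set $\tilde Y=Y+2\mu\log(1+\rho)$ and $\tilde K=K+2\mu\theta/(1+\rho)$, so that
$\tilde Y\,\dot{}=\tilde K-p$.

\begin{lem}\label{l:est}
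For every weak solution, singular or truncated,
\begin{align}
\|\Lambda\|_{L^\infty L^1}+\|p\|_{L^1(Q)}
 &\le C\big(\|\Lambda(\rho^0)\|_{L^1}\big),\label{est1}\\
\|\sqrt\rho\,\sigma\|_{L^\infty L^2}+\|\rho\,p\,\tilde Y\|_{L^1(Q)}
 &\le C\big(\|\Lambda(\rho^0)\|_{L^2}\big).\label{est2}
\end{align}
In particular $\Lambda$ is bounded in $L^\infty L^{24/13}$, and in $L^\infty L^2$
if $\rho\le1$, in terms of $\|\Lambda(\rho^0)\|_{L^2}$.
\end{lem}

\begin{proof}
Multiplying~\eqref{Y} by $\rho$ and integrating, we find
\[
\Dt\int\big(\rho\sigma-M\Lambda+\kappa\rho\xi\big)+\int(\rho-M)p
=\int\rho(2\mu\theta+G).
\]
The right-hand side is bounded in $L^1(0,T)$, and $\kappa\int\rho\xi$ is bounded.
Splitting at $(1+M)/2$ gives $(s-M)p(s)\ge\frac{1-M}2p(s)-C$ and
\[
s\Theta(s)-M\Lambda(s)=s\int_0^s\frac{(z-M)\lambda(z)}{z^2}\,dz
\ge\frac{1-M}2\Lambda(s)-Cs .
\]
This proves~\eqref{est1}.

It follows that $\tilde K$ and $\sqrt\rho\,\tilde K$ are bounded in $L^1L^2$,
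because $W^{1,4/3}\subset L^{12/5}$. We multiply the equation for $\tilde Y$ by
$\rho\tilde Y_\pm$, first with $\min(\tilde Y_\pm,j)$ in place of $\tilde Y_\pm$
and then with $j\to\infty$:
\[
\frac12\Dt\int\rho\tilde Y_\pm^2\pm\int\rho\,p\,\tilde Y_\pm
=\pm\int\rho\tilde Y_\pm\tilde K .
\]
The upper sign bounds $\sqrt\rho\,\tilde Y_+$ in $L^\infty L^2$ and
$\rho p\tilde Y_+$ in $L^1(Q)$. Since $\tilde Y_-\le|\zeta|$ and
$\sqrt\rho\,\zeta$ is bounded in $L^\infty L^2$, the lower sign bounds
$\rho p\tilde Y_-$ in $L^1(Q)$. Finally, $\sigma\le\tilde Y_++|\zeta|$.
\end{proof}

\subsubsection*{A criterion for the convergence of the density}

Until the end of Section~\ref{s:exist}, $\ep$ is fixed and constants may depend
on it. Let
\[
J(s)=\frac s{1+s},\qquad L(s)=s\log J(s).
\]
Both functions are bounded, and $sL'-L=J$. Consider truncated laws $(p_n,\nu_n)$,
with $\delta_n$ either constant or tending to $0$. Let $\rho_n\wto\rho$ in
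$L^{12}(Q)$ and $u_n\wto u$ in $L^2H^1$, where $\rho\in L^\infty L^2$ and
$\cD\rho=0$. Define $F_n$ by $\theta_n=\nu_n(\rho_n)\big(F_n+p_n(\rho_n)\big)$.

\begin{lem}\label{l:crit}
Assume the following.
\begin{itemize}
\item[\rm(i)] $\cD\ov L\le-\ov{J\theta}$, with initial value $L(\rho^0)$.
\item[\rm(ii)] $(p_n(\rho_n))$ is equi-integrable, and $p_n(\rho)\to p_*$ in
$L^1(Q)$.
\item[\rm(iii)] There is a function $\mathcal F$ with
$\ov{\nu F}=\bar\nu\,\mathcal F$ and $\ov{J\nu F}=\ov{J\nu}\,\mathcal F$ a.e.\ on
$\{\rho>0\}$.
\item[\rm(iv)] $|\mathcal F|+p_*$ is integrable along almost every trajectory.
\end{itemize}
Then $\rho_n\to\rho$ in measure.
\end{lem}

\begin{proof}
For $z>0$ put $L(s|z)=L(s)-L(z)-L'(z)(s-z)$. Since
$L''=s^{-1}(1+s)^{-2}\ge-J''/2$,
\begin{equation}\label{rel}
|J(s)-J(z)|^2\le\frac{(s-z)^2}{(1+s)(1+z)^2}
=|J(s)-J(z)-J'(z)(s-z)|\le2L(s|z).
\end{equation}
As $\beta>1$, the $\nu_n$ are uniformly Lipschitz. They are constant on
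$[1,\infty)$, so $|\nu_n(s)-\nu_n(z)|\le C|J(s)-J(z)|$. Hence
\[
(J(s)-J(z))\,\nu_n(s)=\nu_n(z)J'(z)(s-z)+O\big(L(s|z)\big).
\]
Let $\Psi=\ov L-L(\rho)\ge0$, and let $\mathcal A$ be the weak limit of
$(J(\rho_n)-J(\rho))\nu_n(\rho_n)$. Taking $s=\rho_n$ and $z=\rho$, we get
$|\mathcal A|\le C\Psi$ on $\{\rho>0\}$.

Since $\cD L(\rho)=-J(\rho)\theta$, assumption (i) gives $\Psi^0=0$ and
\[
\dot\Psi\le g:=-\ov{(J(\rho_n)-J(\rho))\theta_n}-\Psi\theta\in L^2(Q).
\]
The monotonicity of $J$ and $p_n$ gives
\[
(J(\rho_n)-J(\rho))\,\theta_n
\ge(J(\rho_n)-J(\rho))\,\nu_n(\rho_n)\big(F_n+p_n(\rho)\big).
\]
By (ii) and (iii), on $\{\rho>0\}$ we therefore have
\[
g\le-\mathcal A(\mathcal F+p_*)-\Psi\theta
\le C\big(|\mathcal F|+p_*+|\theta|\big)\Psi .
\]
Lemma~\ref{l:chain}(b), (iv) and Gronwall's lemma on each trajectory give
$\Psi=0$ on $\{\rho>0\}$. On this set we conclude by~\eqref{rel}. On $\{\rho=0\}$
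the convergence follows from $\rho_n\ge0$.
\end{proof}

\subsubsection*{Existence for the truncated system}

\begin{prop}\label{p:trunc}
For $\kappa>0$ and $\delta>0$ the truncated system has a weak solution.
\end{prop}

\begin{proof}
Add $\eta\Delta\rho$ to the right-hand side of the mass equation and
$\kappa\eta(\nabla\rho\cdot\nabla)u$ to the left-hand side of the momentum
equation. Approximate the data strongly by smooth data with positive density. We
use the Galerkin construction of~\cite{FNP} and~\cite[Chapter 7]{F}. The
coefficient $\lambda_\delta$ is bounded, Lipschitz and nonnegative, so it only
adds a dissipative term. This term passes to the limit because, at fixed $\eta$,
the Galerkin densities converge strongly.

For $\eta_n\to0$ the construction gives solutions $(\rho_n,u_n)$ with the
following properties. The mass equation holds a.e., and the energy inequality
and~\eqref{en} hold. The sequence $\sqrt{\eta_n}\,\nabla\rho_n$ is bounded in
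$L^2(Q)$. The sequence $\rho_n$ is bounded in $L^{13}(Q)$, by the test function
$\nabla\Delta^{-1}(\rho_n-\mean{\rho_n})$. Along a subsequence, $\rho_nu_n$ and
$\rho_nu_n\otimes u_n$ converge weakly to $\rho u$ and $\rho u\otimes u$, and the
added terms tend to $0$.

It remains to check the assumptions of Lemma~\ref{l:crit}. Assumption (i) follows
from the convexity of $L$ and Lemma~\ref{l:slow}, and (ii) is clear. The flux
$F_n$ is bounded in $L^{13/12}(Q)$, and
\begin{equation}\label{xi}
\kappa\dot\xi_n=F_n-\mean{F_n}+G_n+o(1)\quad\text{in }L^1(Q).
\end{equation}
Thus $\partial_t\xi_n$ and $u_n\cdot\nabla\xi_n$ are equi-integrable, and
$\xi_n\to\xi$ in $L^1(Q)$.

Let $b$ be smooth and constant for large $s$, and put $b_n=b(\rho_n)$. Then
\[
\cD b_n=(b_n-\rho_nb'(\rho_n))\theta_n-\eta_nb''(\rho_n)|\nabla\rho_n|^2
+\Div\big(\eta_nb'(\rho_n)\nabla\rho_n\big).
\]
The first two terms are bounded in $L^1(Q)$, and
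$\eta_nb'(\rho_n)\nabla\rho_n\to0$ in $L^2(Q)$. In particular $(b_n)$ is slow.
Following {\sc Boccardo} and {\sc Murat}~\cite{BM}, we test with
$\varphi\,\mathcal T_a(\xi_n-\xi)$, where $\varphi\in C_c^\infty(Q)$ and
$\mathcal T_a$ is the truncation at heights $\pm a$. This gives
\[
\limsup_n\Big|\iint\varphi\,b_n\one_{\{|\xi_n-\xi|<a\}}
(\partial_t+u_n\cdot\nabla)(\xi_n-\xi)\Big|\le Ca .
\]
By equi-integrability the indicator can be removed. Letting $a\to0$ and using
$\ov{bu}=\bar b\,u$, we obtain $b_n\dot\xi_n\wto\bar b\,\dot\xi$. This includes
the case $b=1$.

Lemma~\ref{l:slow} applies to $c_n=G_n-\mean{F_n}$, so~\eqref{xi} gives
$\ov{bF}=\bar b\,\bar F$. By uniform approximation this identity extends to
$b=\nu$ and $b=J\nu$. Thus (iii) holds with $\mathcal F=\bar F$. Assumption (iv)
holds because $\rho\in L^{13}$ and $\bar F,\,p_\delta(\rho)\in L^{13/12}$. Hence
$\rho_n\to\rho$ in $L^{12}(Q)$, and we can pass to the limit in the equations and
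in the energy inequality.
\end{proof}

\section{Existence of weak solutions at $\ep$ fixed}\label{s:exist}

Let $\delta_n\to0$, and let $(\rho_n,u_n)$ be given by
Proposition~\ref{p:trunc}. If $\kappa=0$, we apply that proposition with inertia
coefficient $\delta_n$ and $u^0=0$, and $\kappa$ stands for $\delta_n$ below. We
write $p_n=p_{\delta_n}(\rho_n)$, and similarly $\lambda_n$ and $\Lambda_n$. The
bounds~\eqref{en}, \eqref{est1} and~\eqref{est2} are uniform in $n$. Moreover,
\begin{equation}\label{meas}
\operatorname*{ess\,sup}_t|\{\rho_n(t)>1-a\}|\le C/H_\ep(1-a)
\qquad\text{for }\delta_n\le a .
\end{equation}

\subsection{Equi-integrability of the pressure}

Let $B(s)=(1-s)^{1-(\beta+\gamma)/2}$ for $s<1$ and $B(s)=+\infty$ for $s\ge1$.
Put $B_k=\min(B,k)$. Since $\beta+\gamma>2$, we have $B(s)\to\infty$ as $s\to1$.
For $n\ge n(k)$, \eqref{laws} gives
$B_k+s|B_k'|\le C(1+\sqrt{p_{\delta_n}\lambda_{\delta_n}})$, with $C$ independent
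of $k$. Therefore
\begin{equation}\label{B}
|\cD B_k(\rho_n)|\le e_n:=C\big(|\theta_n|+\sqrt{p_n}\,\sqrt{\lambda_n}|\theta_n|\big),
\end{equation}
and $(e_n)$ is bounded in $L^1(Q)$.

\begin{lem}\label{l:equi}
The sequences $(p_n)$ and $(e_n)$ are equi-integrable.
\end{lem}

\begin{proof}
Let $\chi_n=B_k(\rho_n)/k\in[0,1]$. We have
\[
\Dt\int\chi_n\arctan\tilde Y_n
=\int\arctan(\tilde Y_n)\,\cD\chi_n+\int\chi_n\frac{\tilde K_n-p_n}{1+\tilde Y_n^2}.
\]
Since $\tilde K_n$ is bounded in $L^1L^2$, \eqref{B} gives
\[
\iint\frac{\chi_np_n}{1+\tilde Y_n^2}\le\frac Ck+C\|\chi_n\|_{L^\infty L^2} .
\]
Let $\iota_k$ be the $\limsup$ in $n$ of the right-hand side. By~\eqref{meas},
$\iota_k\to0$. For large $k$ we have $\rho_n\ge1/2$ on $\{B(\rho_n)\ge k\}$.
Splitting this set according to $|\tilde Y_n|\le j$ or $|\tilde Y_n|>j$, and
using~\eqref{est2}, we get
\[
\limsup_n\iint_{\{B(\rho_n)\ge k\}}p_n\le(1+j^2)\,\iota_k+\frac Cj .
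\]
Let $k\to\infty$ and then $j\to\infty$. Since $p_n$ is bounded on
$\{B(\rho_n)<k\}$, the sequence $(p_n)$ is equi-integrable. So is $(e_n)$, by the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Limit $\delta\to0$}

\paragraph{First convergences.}
Extract a subsequence with $\rho_n\wto\rho$ and $u_n\wto u$. Then $\cD\rho=0$ by
Lemma~\ref{l:slow}. The function $\tilde p_a$ is convex and lies below
$p_{\delta_n}$ when $\delta_n\le a$, so $\iint\tilde p_a(\rho)\le C$. Letting
$a\to0$ gives $\rho<1$ a.e.\ and $p_\ep(\rho)\in L^1(Q)$.

The sequence $\Lambda_\ep(\min(\rho_n,1-a))$ is slow. By~\eqref{meas} and
Lemma~\ref{l:est}, it approximates $\Lambda_n$ in $L^1(Q)$ as $a\to0$, uniformly
for large $n$. Hence $(\Lambda_n)$ is relatively compact in $L^1W^{-1,1}$. The
momentum equation bounds $\partial_t(\kappa\rho_nu_n+\nabla\Lambda_n)$ in
$L^1W^{-m,1}$. Therefore $\kappa\rho_nu_n$ is relatively compact in
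$L^1W^{-m,1}$. Being bounded in $L^\infty L^{24/13}$, it is relatively compact in
$L^2H^{-1}$. Thus the convective term passes to the limit, and $\zeta_n$
converges in $L^2(Q)$ to some $\zeta$.

\paragraph{The effective flux.}
Let $b_n$ be either $\nu_n(\rho_n)$ or $J(\rho_n)\nu_n(\rho_n)$. Then $b_n$ is
bounded, $\cD b_n$ is bounded in $L^2(Q)$, and $b_nF_n$ is equi-integrable
because $\nu_nF_n=\theta_n-\nu_np_n$. Equation~\eqref{Y} reads
$\dot\zeta_n=-F_n-K_n$. Hence, with $\chi=\arctan$,
\[
\cD(b_n\chi(\zeta_n))=\chi(\zeta_n)\cD b_n-\chi'(\zeta_n)\,b_n(F_n+K_n).
\]
By Lemmas~\ref{l:Y} and~\ref{l:equi}, Lemma~\ref{l:slow} applies to $c_n=K_n$. In
the limit,
\[
(\bar b\chi(\zeta))\,\dot{}
=\chi(\zeta)\,\dot{\bar b}-\chi'(\zeta)\big(\ov{bF}+\bar b\,\bar K\big).
\]
Now apply the product rule to both sides of
$\bar\nu\cdot(\ov{J\nu}\,\chi(\zeta))=\ov{J\nu}\cdot(\bar\nu\chi(\zeta))$. After
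cancellation and division by $\chi'(\zeta)$, we obtain
\begin{equation}\label{sym}
\bar\nu\;\ov{J\nu F}=\ov{J\nu}\;\ov{\nu F}.
\end{equation}

\paragraph{Convergence of the density.}
By~\eqref{B}, $(\ov{B_k})\,\dot{}\le\bar e+|\theta|\ov{B_k}$. Since $\rho^0<1$
a.e., Lemma~\ref{l:chain}(b) and Gronwall's lemma give $\ov{B_k}\le C_X$ along
almost every trajectory $X$, with $C_X$ independent of $k$. There are constants
$c_k>0$ such that $\nu_n(s)\ge c_k(1-B_k(s)/k)$. Choosing $k\ge2C_X$, we see that
$\bar\nu$ is bounded below along $X$.

It follows that $\mathcal F=\ov{\nu F}/\bar\nu$ is integrable along almost every
trajectory. Together with~\eqref{sym}, this gives (iii) and (iv) of
Lemma~\ref{l:crit}, with $p_*=p_\ep(\rho)$. Assumption (i) holds with equality,
and (ii) is Lemma~\ref{l:equi}. Hence $\rho_n\to\rho$ in measure.

\paragraph{Proof of Theorem~\ref{thm1}.}
We now have $p_n\to p_\ep(\rho)$ in $L^1(Q)$ and
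$\Lambda_n\to\Lambda_\ep(\rho)$ in $L^2L^{3/2}$, so the equations pass to the
limit. The energy inequality and the bound $\Lambda_\ep(\rho)\in L^\infty L^2$
follow by lower semicontinuity.

Finally, consider any weak solution. If $\gamma\ge\beta$, then
$\lambda_\ep\le\ep+p_\ep$, so $\lambda_\ep(\rho)\in L^1(Q)$. If $\beta\ge10/9$,
we have both $\lambda_\ep\le C(1+\sigma^{10})$ and
$\lambda_\ep\le C(1+\rho p_\ep\sigma)$. We use the first bound where
$\sigma\le2|\zeta|$. Elsewhere $\sigma\le2\tilde Y$ and we use the second. Thus
\[
\lambda_\ep\le C\big(1+|\zeta|^{10}+\rho p_\ep|\tilde Y|\big).
\]
This is integrable by~\eqref{est2} and because
$\zeta\in L^\infty H^1\cap L^2W^{1,6}\subset L^{10}(Q)$. \qed

\section{Congestion limit: compactness in time}\label{s:time}

From now on $\ep_n\to0$, the pairs $(\rho_n,u_n)$ are weak solutions with
data~\eqref{data2}, and constants do not depend on $n$. Put $v_n=1-\rho_n$ and
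$M_n=\mean{\rho_n}\to M=\mean{\rho^0}$.

\subsection{Uniform estimates in $\ep$}

We repeatedly use the following observation. If $g,h\ge0$ are continuous on
$[0,1)$ and $g/h\to0$ at $1$, then $\ep g\le a\,\ep h+C_a\ep$ for every $a>0$.
Hence $\ep_ng(\rho_n)\to0$ in every space $L^qL^s$ in which $\ep_nh(\rho_n)$ is
bounded. For instance, if $\gamma>\beta$, the energy bound gives
$\Lambda_{\ep_n}(\rho^0_n)\to0$ in $L^1$. So~\eqref{est1} is uniform for all
exponents.

\begin{itemize}
\item If $\gamma\le\beta$, put $q_n=p_n$. By Lemma~\ref{l:est}, $\Lambda_n$ is
bounded in $L^\infty L^2$. Hence $v_n\Lambda_n\to0$ and $\Lambda_n-\sigma_n\to0$
in $L^\infty L^2$. Also $\sigma_n^2\le\Lambda_n^2=v_n\Lambda_n\lambda_n/(\beta-1)$,
so $\sigma_n\theta_n\to0$ in $L^1(Q)$ by~\eqref{en}.
\item If $\gamma>\beta$, then $\lambda_n$, $\Lambda_n$ and $\lambda_n\theta_n$
tend to $0$ in $L^1(Q)$. In this case we put $q_n=p_n-\lambda_n\theta_n$, and we
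\emph{redefine} $\sigma_n=0$, $\zeta_n=-\kappa\xi_n$ and $Y_n=-\zeta_n$.
\end{itemize}
In both cases $Y_n=\sigma_n-\zeta_n$, and
\begin{gather}
\dot Y_n=2\mu\theta_n+G_n+\mean{q_n}-q_n\ \text{ is bounded in }L^1(Q),\label{Yn}\\
\sigma_n\text{ is bounded in }L^\infty L^2,\qquad
\zeta_n\text{ is bounded in }L^\infty H^1\cap L^2W^{1,6},\label{bds}\\
v_n\sigma_n\to0\text{ in }L^\infty L^2,\qquad
\sigma_n\theta_n,\ v_nq_n,\ q_n-p_n\to0\text{ in }L^1(Q).\label{compl}
\end{gather}
The initial values $Y_n^0$ converge in $L^1$. We extract weak limits
$\rho,u,\zeta,p,G$ of $\rho_n,u_n,\zeta_n,p_n,G_n$, and call $\Lambda$ the weak
limit of $\sigma_n$. We set $v=1-\rho$ and $Y=\Lambda-\zeta$. By
Lemma~\ref{l:slow}, $\rho_nu_n\wto\rho u$ and $\cD\rho=0$.

\subsection{Absence of oscillations in time}

\begin{prop}\label{p:time}
We have $\zeta_n\to\zeta$ and $\kappa\sqrt{\rho_n}(u_n-u)\to0$ in $L^2(Q)$. The
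limit solves~\eqref{limit}.
\end{prop}

\begin{proof}
\emph{Step 1: the free region.}
Since $\cD(v_nY_n)=v_n\dot Y_n+Y_n\theta_n$, the sequence $v_nY_n$ is slow.
By~\eqref{compl}, $v_n\zeta_n=v_n\sigma_n-v_nY_n$ is relatively compact in
$L^2H^{-1}$. Its limit is $v\zeta$ by Lemma~\ref{l:slow}. Pairing with $\zeta_n$
gives $\iint v_n\zeta_n^2\to\iint v\zeta^2$, and hence
\begin{equation}\label{free}
\iint v_n(\zeta_n-\zeta)^2\to0 .
\end{equation}

\emph{Step 2: the congested region.}
We claim that
\begin{equation}\label{cong}
\iint(\zeta_n-\zeta)\theta_n\to0 .
\end{equation}
For an integer $k\ge2$, write
\[
(\zeta_n-\zeta)\theta_n=(1-\rho_n^k)(\zeta_n-\zeta)\theta_n
+\rho_n^k\sigma_n\theta_n-\rho_n^kY_n\theta_n-\rho_n^k\zeta\theta_n .
\]
For fixed $k$, the first two terms tend to $0$ in $L^1(Q)$. This follows from
$1-\rho_n^k\le\sqrt{kv_n}$, \eqref{free} and~\eqref{compl}. The identity
$\cD(\rho_n^kY_n)=\rho_n^k\dot Y_n-(k-1)\rho_n^kY_n\theta_n$ shows that the third
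term has integral $O(1/k)$, uniformly in $n$. Since
$\cD\rho_n^k=-(k-1)\rho_n^k\theta_n$, the integral of the last term is at most
$C\|\zeta-\varphi\|_{L^2(Q)}+C_\varphi/k$ in modulus, for every
$\varphi\in C_c^\infty(Q)$. Letting $n\to\infty$, then $k\to\infty$, and then
$\varphi\to\zeta$ proves~\eqref{cong}.

\emph{Step 3: conclusion.}
Suppose $\kappa>0$. The divergence-free part $\rho_nu_n-\nabla\xi_n$ of the
momentum is slow, because the Leray projection removes all gradients from the
momentum equation. Also $\iint\rho_nu\cdot(u_n-u)\to0$. Therefore,
by~\eqref{cong},
\[
\kappa\iint\rho_n|u_n-u|^2=\kappa\iint\nabla\xi_n\cdot(u_n-u)+o(1)
=\iint\zeta_n(\theta_n-\theta)+o(1)\to0 .
\]
Hence $\rho_nu_n\otimes u_n\wto\rho u\otimes u$. Since $\rho_n(t)\wto\rho(t)$ for
every $t$, we also have $\rho_nu\to\rho u$ in $L^2H^{-1}$, and so $\xi_n\to\xi$
in $L^2(Q)$.

Thus, for every $\kappa\ge0$, $\zeta_n-\mean{\zeta_n}$ converges in $L^2(Q)$.
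Now~\eqref{free} and $\mean{v_n}\to1-M>0$ give $\mean{\zeta_n}\to\mean\zeta$ in
$L^2(0,T)$. Finally, $(Y_n)$ is slow, so
$\sigma_nu_n=(Y_n+\zeta_n)u_n\wto\Lambda u$. All terms of the momentum equation
now pass to the limit.
\end{proof}

\section{Pressure regime $\gamma>\beta-1$}\label{s:press}

Here $\Lambda_n\to0$ in $L^1(Q)$ by~\eqref{est1}. Hence $\Lambda=0$ and
$Y_n\to Y=-\zeta$ in $L^1(Q)$. Multiplying~\eqref{Yn} by $\rho_n$ gives
\[
\Dt\int(\rho_nY_n+2\mu\rho_n\log\rho_n)
=\int\rho_nG_n-(1-M_n)\mean{q_n}+\int v_nq_n .
\]
By~\eqref{compl} and Lemma~\ref{l:slow}, the limit of this identity is
\begin{equation}\label{P1}
\Dt\int\big(\rho Y+2\mu\,\ov{\rho\log\rho}\big)=\int\rho G-(1-M)\mean p .
\end{equation}

On the other hand, $Y_n\theta_n=\sigma_n\theta_n-\zeta_n\theta_n\wto Y\theta$,
so~\eqref{Yn} gives
\begin{equation}\label{P2}
\dot Y=2\mu\theta+G+\mean p-p .
\end{equation}
The function $\rho*\omega_k$ is continuous, and its first derivatives belong to
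$L^2L^\infty$. Moreover $\cD(\rho*\omega_k)\to0$ in $L^2(Q)$ by the commutator
lemma. We test~\eqref{P2} with $(T-t)\,\rho*\omega_k$, let $k\to\infty$, and use
$\int\rho\theta=-\Dt\int\rho\log\rho$. We then subtract the result
from~\eqref{P1} tested with $T-t$. The initial values cancel, and we are left
with
\[
2\mu\iint\big(\ov{\rho\log\rho}-\rho\log\rho\big)
+\lim_{k\to\infty}\int(T-t)(1-\rho*\omega_k)\,dp=0 .
\]
Both terms are nonnegative, so both vanish. This proves~\eqref{excl} and, by
strict convexity, the strong convergence of $\rho_n$.

If $\kappa=0$, then $Y=0$ and~\eqref{P2} reads $p=2\mu\theta+S+\mean p$ in $Q$.
Inserting this in~\eqref{excl}, localized in time, gives
\[
(1-M)\mean p=-\int(1-\rho)(2\mu\theta+S)\in L^2(0,T).
\]
Thus $p\in L^2(Q)$, and~\eqref{excl} becomes $(1-\rho)p=0$ a.e. This proves
Theorem~\ref{thm2} in case II.

\section{Memory regime $\gamma\le\beta-1$}\label{s:mem}

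Let $c=\beta-1$ if $\gamma=\beta-1$, and $c=0$ otherwise. Then
$p_n-c\sigma_n\to0$ in $L^\infty L^2$, so $p=c\Lambda$. The sequence
$K_n=G_n+\mean{p_n}$ is equi-integrable and bounded in $L^1W^{1,1}$. We call $K$
its weak limit.

Let $\mathbf y_{t,x}$ be the Young measure of $(\rho_n,\sigma_n,\theta_n)$, with
variables $(\rho',\sigma',\theta')$. By~\eqref{compl} it is carried by
$\{(1-\rho')\sigma'=0\}$. To finish the proof of Theorem~\ref{thm2} it suffices
to show that $(\rho',\sigma')$ is $\mathbf y_{t,x}$-a.s.\ constant for a.e.\
$(t,x)$. Indeed, $\rho_n$ and $\sigma_n$ then converge in measure, and
$(1-\rho)\Lambda=0$. On $\{\rho=0\}$ we have $(\rho',\sigma')=(0,0)$, so only
$\{\rho>0\}$ has to be considered.

\subsection{Reduction to two phases}

\begin{lem}\label{l:two}
For a.e.\ $(t,x)$, the pair $(\rho',\sigma')$ is $\mathbf y_{t,x}$-a.s.\ constant
on $\{\rho'>0\}$.
\end{lem}

\begin{proof}
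Let $a_n=\arctan(Y_n+2\mu\log\rho_n)$. For smooth $b$, \eqref{Y} gives
\begin{equation}\label{an}
\cD(\rho_nb(a_n))=\rho_nb'(a_n)\cos^2(a_n)\,(K_n-p_n).
\end{equation}
To justify this, replace $\log\rho_n$ by $\log(\rho_n+\iota)$ and let
$\iota\to0$. In particular all the sequences $\rho_nb(a_n)$ are slow.

Put $a'=\arctan(\sigma'+2\mu\log\rho'-\zeta)$. On the support of $\mathbf y$,
where $\rho'>0$, we have $\sigma'=(\tan a'+\zeta)_+$. By
Proposition~\ref{p:time} and Lemma~\ref{l:slow}, the limit of~\eqref{an} is
therefore
\[
\cD\int\rho'b(a')\,d\mathbf y=\int\rho'b'(a')g(a')\,d\mathbf y,\qquad
g(a)=K\cos^2a-c\,(\sin a\cos a+\zeta\cos^2a)_+ .
\]
The function $g$ is Lipschitz in $a$, with constant $h=|K|+c(1+|\zeta|)\in L^1(Q)$.
Consider the bounded function
\[
V=\rho\int\rho'a'^2d\mathbf y-\Big(\int\rho'a'd\mathbf y\Big)^2
=\frac12\iint\rho'\rho''(a'-a'')^2\,d\mathbf y\,d\mathbf y .
\]
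Taking $b(a)=a$ and $b(a)=a^2$ and using the product rule, we get
\[
\dot V=-2\theta V+\iint\rho'\rho''(a'-a'')\big(g(a')-g(a'')\big)\,
d\mathbf y\,d\mathbf y\le2(|\theta|+h)V .
\]
Since $\rho_n^0$ and $Y_n^0$ converge strongly, $V^0=0$. Gronwall's lemma along
trajectories gives $V=0$. Thus $\sigma'+2\mu\log\rho'$ is constant on
$\{\rho'>0\}$. Under the constraint $(1-\rho')\sigma'=0$, this quantity
determines $(\rho',\sigma')$.
\end{proof}

It remains to prove that the fraction of vacuum
\[
\alpha(t,x)=\mathbf y_{t,x}(\{\rho'=0\})
\]
vanishes a.e.\ on $\{\rho>0\}$.

\subsection{Absence of microscopic vacuum}

Write $A_\tau z(t)=\tau^{-1}\int_t^{t+\tau}z(s)\,ds$ and
$\zeta_X(t)=\zeta(t,X(t))$. The key fact is the following proposition, proved in
Section~\ref{s:key}.

\begin{prop}\label{p:log}
For almost every trajectory $X$ and every $T'<T$,
\[
\liminf_{k\to\infty}\ \frac1k\sup_{0\le t\le T'}A_{2^{-k}}\zeta_X(t)\le\mu .
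\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm2} in case I]
Let $\chi$ be $1$ or $\arctan$, and let $k\ge2$. By~\eqref{Y},
\[
\cD\big(v_n^k\chi(Y_n)\big)=\chi(Y_n)\big(v_n^k+k\rho_nv_n^{k-1}\big)\theta_n
+v_n^k\chi'(Y_n)(2\mu\theta_n+K_n-p_n).
\]
Let $n\to\infty$. Every term contains a factor $v_n$, and $\sigma'=0$ where
$\rho'<1$. Hence $Y_n$ may be replaced by $-\zeta$, and the pressure term
disappears. The flux term and the term with $K_n$ are handled by
Lemma~\ref{l:slow}.

Next let $k\to\infty$. Then $(1-s)^k\to\one_{\{s=0\}}$ and $ks(1-s)^{k-1}\to0$,
boundedly on $[0,1]$. We obtain
\begin{equation}\label{vac}
(\alpha\chi(-\zeta))\,\dot{}
=\chi(-\zeta)(\vartheta-\alpha\theta)+\chi'(-\zeta)(2\mu\vartheta+\alpha K),
\qquad \vartheta=\int_{\{\rho'=0\}}\theta'\,d\mathbf y .
\end{equation}
The initial value vanishes on $\{\rho^0>0\}$. Moreover
$|\vartheta|\le\sqrt\alpha\,\theta_*$, where
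$\theta_*^2=\int\theta'^2d\mathbf y\in L^1(Q)$.

Fix a trajectory along which $K\in L^1(0,T)$ and $\theta,\theta_*\in L^2(0,T)$,
and for which Lemma~\ref{l:chain}(b), applied to~\eqref{vac}, and
Proposition~\ref{p:log} hold. Almost every trajectory has these properties. Along
it, $\alpha$ has an absolutely continuous representative with $\alpha(0)=0$ and
$\alpha'=\vartheta-\alpha\theta$.

Suppose that $\alpha(t_0)=0$ and $\alpha>0$ on $(t_0,t_1)$. Since
$(\sqrt\alpha)'\le\frac12(\theta_*+|\theta|)$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{alpha}
\alpha(t)\le C_X(t-t_0)\qquad\text{on }(t_0,t_1).
\end{equation}
By~\eqref{vac}, the function $y=\arctan(-\zeta_X)$ is locally absolutely
continuous on $(t_0,t_1)$ and solves $y'=(2\mu\vartheta/\alpha+K)\cos^2y$. By
uniqueness for this equation, $y$ does not reach $\pm\pi/2$. Hence
$-\zeta_X'=2\mu\vartheta/\alpha+K$, that is,
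\[
(\zeta_X+2\mu\log\alpha)'=-K-2\mu\theta\in L^1(0,T).
\]
Together with~\eqref{alpha}, this gives
\[
\zeta_X(t)\ge2\mu\log\frac1{t-t_0}-C_X\qquad\text{on }(t_0,t_1).
\]
Thus $A_{2^{-k}}\zeta_X(t_0)\ge(2\mu\log2)\,k-C_X$ for all large $k$. Since
$2\log2>1$, this contradicts Proposition~\ref{p:log}. Therefore $\alpha=0$ along
almost every trajectory, hence a.e.\ on $\{\rho>0\}$. Lemma~\ref{l:two} concludes
the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p:log}}\label{s:key}

If $\kappa=0$, then $\zeta$ is bounded and there is nothing to prove. Let
$\kappa>0$. The idea is that $\zeta$ is harmonic in the congested region, so it
can drop quickly only if it does so on part of the free region. We show first
that this part has small volume, and then that it has little effect on the
congested region. Put
\[
d_0=\frac\mu4,\qquad
\varpi_n=\sup_{0\le s<1}(1-s)\min(\Theta_{\ep_n}(s),1)\longrightarrow0 .
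\]
On $\{\sigma_n\ge d_0\}$ we have $v_n\le C\varpi_n$ and
$\lambda_n=(\beta-1)\Lambda_n/v_n\ge1/(C\varpi_n)$. Hence, by~\eqref{en},
\begin{equation}\label{small}
\|v_n\one_{\{\sigma_n\ge d_0\}}\|_{L^\infty(Q)}
+\|\theta_n\one_{\{\sigma_n\ge d_0\}}\|_{L^2(Q)}^2\le C\varpi_n .
\end{equation}
Let $\Phi$ be the convex function with $\Phi(0)=0$ and $\Phi'(z)=\min(z_+,1)$.

\begin{lem}\label{l:vol}
Let $0<\tau\le e^{-2}$. For $n\ge n(\tau)$, a.e.\ $s$, and all $t\in[0,T]$ with
$|t-s|\le\tau$,
\[
\int\Phi\big(-Y_n(t)-\zeta_n(s)\big)\,dx\le C\tau|\log\tau| .
\]
\end{lem}

\begin{proof}
We drop the index $n$. Call the integral $N(t)$ and put $W=\zeta(t)-\zeta(s)$, so
that the argument of $\Phi$ is $W-\sigma$. Since $\sigma\ge0$, we have $N(s)=0$.
By~\eqref{Y} and the definition of $G$,
\[
(W-\sigma)\,\dot{}=u\cdot\nabla W+\kappa\cR:(\rho u\otimes u)+\ell,\qquad
\ell=p-\mean p-2\mu\theta-S,
\]
and $\ell$ is bounded in $L^2(Q)$. Furthermore,
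\[
\int\Phi(W-\sigma)\theta=-\int\Phi'(W)\,u\cdot\nabla W+O(\|\sigma\theta\|_{L^1}).
\]
Therefore
\[
N'=\int\big(\Phi'(W-\sigma)-\Phi'(W)\big)u\cdot\nabla W
+\int\Phi'(W-\sigma)\big(\ell+\kappa\cR:(\rho u\otimes u)\big)
+O(\|\sigma\theta\|_{L^1}).
\]
In the first integral, the difference is at most
$\min(\sigma,1)\le\rho+\varpi_n$ in modulus. Since $\rho u$ and $\nabla W$ are
bounded in $L^\infty L^2$, this integral is $O(1+\varpi_n\|u\|_{L^2})$. Since
$\Phi'^2\le2\Phi$, the term with $\ell$ is at most $N/\tau+\tau\|\ell\|_{L^2}^2$
in modulus.

For the remaining term, let $\iota=1/|\log\tau|$ and $1/q=1-2\iota/3$. The
operators $\cR_{ij}$ have norm at most $C/(q-1)$ on $L^q$. Hence
\[
\|\cR:(\rho u\otimes u)\|_{L^1}
\le\frac C\iota\|\rho|u|^2\|_{L^1}^{1-\iota}\|u\|_{L^6}^{2\iota}.
\]
By H\"older's inequality, the integral of the right-hand side over a time
interval of length $\tau$ is at most $C\tau^{1-\iota}/\iota=Ce\,\tau|\log\tau|$.

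Gronwall's lemma, forward or backward in time, now gives
\[
N(t)\le C\big(\tau|\log\tau|+\varpi_n+\|\sigma_n\theta_n\|_{L^1(Q)}\big).
\]
The last two terms tend to $0$ as $n\to\infty$.
\end{proof}

In the next lemma, $A_\tau$ acts in $t$ at fixed $x$.

\begin{lem}\label{l:cap}
There is $\tau_0>0$ such that, for $0<\tau\le\tau_0$,
\[
\int_0^{T-\tau}\big\|(\zeta-A_\tau\zeta-2d_0)_+\big\|_{L^{8/3}}^2\,dt
\le C\tau|\log\tau| .
\]
\end{lem}

\begin{proof}
We fix $\tau$, take $n$ large and drop the index $n$. For a.e.\ $t\le T-\tau$,
set
\[
z=\zeta(t)-A_\tau\zeta(t)-2d_0\in H^1,\qquad
\mathcal B=\{z>0\}\cap\{\sigma(t)<d_0\}.
\]
On $\mathcal B$ we have $-Y(t)-A_\tau\zeta(t)>d_0$. Jensen's inequality and
Lemma~\ref{l:vol} therefore give
\begin{equation}\label{bad}
|\mathcal B|\le C\tau|\log\tau| .
\end{equation}
By~\eqref{small}, $|\{\sigma(t)<d_0\}|\ge1-M_n-C\varpi_n$. So if $\tau_0$ is
small enough, the set $\{z\le0\}$ has measure at least $(1-M)/2$.

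\smallskip
\emph{Step 1: a dual problem.}
Let $\mathcal H$ be the space of functions in $H^1$ that vanish a.e.\ on
$\{z\le0\}$. The Poincar\'e inequality holds on $\mathcal H$ with a constant
depending only on $M$. Let $\psi=z_+^{5/3}$ and
$m=\|\psi\|_{L^{8/5}}=\|z_+\|_{L^{8/3}}^{5/3}$. Define $\phi\in\mathcal H$ by
\[
\int\nabla\phi\cdot\nabla\varphi=\int\psi\varphi\qquad
\text{for all }\varphi\in\mathcal H .
\]
Then $\phi\ge0$ and $\|\phi\|_{H^1}\le Cm$. Test with $\varphi\min(\phi/\iota,1)$,
where $\varphi\ge0$ is smooth, and let $\iota\to0$. This gives
$-\Delta\phi\le\psi$ on $\TT$. Let $\mathcal G\in L^{8/3}$ be the Green function
of the torus, shifted by a constant so that it is nonnegative. Then
$\phi\le\mean\phi+\mathcal G*\psi\le Cm$.

Next, for $u\in H^1$, test with $\phi U^2$, where $U=\min(|u|,j)$:
\[
\int U^2|\nabla\phi|^2\le\|\phi\|_{L^\infty}
\Big(\|\psi\|_{L^{3/2}}\|U\|_{L^6}^2
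+2\|\nabla U\|_{L^2}\|U\nabla\phi\|_{L^2}\Big).
\]
Letting $j\to\infty$, we arrive at
\begin{equation}\label{hardy}
\|\phi\|_{L^\infty}\le Cm,\qquad
\big\||u|\,|\nabla\phi|\big\|_{L^2}\le Cm\|u\|_{H^1}\quad\text{for all }u\in H^1 .
\end{equation}

\emph{Step 2: duality.}
We have $z_+\in\mathcal H$, and $\nabla\phi=0$ a.e.\ on $\{z\le0\}$. Hence
$\|z_+\|_{L^{8/3}}^{8/3}=\int\nabla\phi\cdot\nabla z$. From
$\Delta\zeta=-\kappa\Div(\rho u)$ and $\cD v=\theta$, we get for a.e.\ $s$
\[
\int\nabla\phi\cdot\nabla\zeta(s)=\kappa\int(\phi\theta+vu\cdot\nabla\phi)(s)
=\kappa\frac d{ds}\int\phi\,v(s).
\]
Consequently
\begin{equation}\label{dual}
\frac1\kappa\|z_+\|_{L^{8/3}}^{8/3}=\int(\phi\theta+vu\cdot\nabla\phi)(t)
+\frac1\tau\int\phi\,\big(v(t)-v(t+\tau)\big)=:I_1+I_2 .
\end{equation}
Both $\phi$ and $\nabla\phi$ vanish a.e.\ outside
$\mathcal B\cup\{\sigma(t)\ge d_0\}$. By~\eqref{hardy} and~\eqref{small},
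\[
|I_1|\le Cm\Big(\big(|\mathcal B|^{1/2}+\varpi_n\big)\|u(t)\|_{H^1}
+\|(\theta\one_{\{\sigma\ge d_0\}})(t)\|_{L^2}\Big).
\]

\emph{Step 3: the term $I_2$.}
Let $w$ solve $\dot w=0$ on $(t,t+\tau)$, with $w(t)=\one_{\mathcal B}$ and
$0\le w\le1$. Such a solution is obtained by mollifying $u$ and taking a weak
limit. Since $\frac d{ds}\int w=\int w\theta\le(\int w)^{1/2}\|\theta\|_{L^2}$,
we have
\[
\Big(\int w(s)\Big)^{1/2}\le|\mathcal B|^{1/2}+C\tau^{1/2}
\qquad\text{for }t\le s\le t+\tau .
\]
Moreover $\cD(vw)=w\theta$, $\int\phi v(t)\le\int\phi vw(t)+Cm\varpi_n$, and
$\int\phi v(t+\tau)\ge\int\phi vw(t+\tau)$. Using~\eqref{hardy} again,
\begin{align*}
I_2&\le\frac{Cm\varpi_n}\tau
-\frac1\tau\int_t^{t+\tau}\!\!\int w\,(\phi\theta+vu\cdot\nabla\phi)\\
&\le Cm\Big(\frac{\varpi_n}\tau+\big(|\mathcal B|^{1/2}+\tau^{1/2}\big)
\frac1\tau\int_t^{t+\tau}\|u\|_{H^1}\,ds\Big).
\end{align*}

We insert these bounds and~\eqref{bad} in~\eqref{dual}, divide by $m$ (there is
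nothing to prove if $m=0$), square, and integrate in $t$. By~\eqref{en}
and~\eqref{small},
\[
\int_0^{T-\tau}\|(\zeta_n-A_\tau\zeta_n-2d_0)_+\|^2_{L^{8/3}}\,dt
\le C\tau|\log\tau|+C_\tau\varpi_n .
\]
The lemma follows as $n\to\infty$, by Proposition~\ref{p:time} and lower
semicontinuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:log}]
For $h>0$ let $\zeta^h=(\zeta-h)_+$. By~\eqref{bds}, $|\{\zeta(t)>h\}|\le Ch^{-6}$.
H\"older's inequality then gives
$\int_0^T\|\nabla\zeta^h\|_{L^2}\,dt\le Ch^{-2}$. Combined with
$(x-d_0)_+\le x_+^2/d_0$ and Lemma~\ref{l:cap}, it also gives
\begin{equation}\label{err}
\int_0^{T-\tau}\!\!\int g_\tau\le C\tau|\log\tau|\,h^{-3/2},\qquad
g_\tau:=(\zeta-A_\tau\zeta-3d_0)_+\one_{\{\zeta>h\}} .
\end{equation}
By convexity, $\zeta^h\le A_\tau\zeta^h+3d_0+g_\tau$.

We transfer this inequality to trajectories. For $\varphi\in H^1$ and $t<s$,
\[
\int|\varphi(X(s))-\varphi(X(t))|\,d\PP
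\le\int_t^s\!\!\int\rho|u||\nabla\varphi|\le C(s-t)\|\nabla\varphi\|_{L^2}.
\]
This is clear for smooth $\varphi$, and it extends by density because $\rho\le1$.
Put $z_X(t)=\zeta^h(t,X(t))$ and
\[
e_\tau(t)=g_\tau(t,X(t))
+\frac1\tau\int_t^{t+\tau}\big|\zeta^h(s,X(t))-\zeta^h(s,X(s))\big|\,ds .
\]
Then, by~\eqref{err} and the preceding inequality with $\varphi=\zeta^h(s)$,
\begin{equation}\label{step}
z_X\le A_\tau z_X+3d_0+e_\tau,\qquad
\int\!\!\int_0^{T-\tau}e_\tau\,dt\,d\PP
\le C\tau\big(|\log\tau|\,h^{-3/2}+h^{-2}\big).
\end{equation}

Let $\tau_j=2^{-j}$, and fix $j_0$ such that $\tau_{j_0}\le\tau_0$ and
$T'+2\tau_{j_0}\le T$. For $j\ge j_0$ define
\[
Z_j=\sup\{A_{\tau_j}z_X(t):\ 0\le t\le T'+\tau_j\}.
\]
Applying $A_{\tau_{j+1}}$ to~\eqref{step} with $\tau=\tau_j$, we get
\[
Z_{j+1}\le Z_j+3d_0+\frac2{\tau_j}\int_0^{T-\tau_j}e_{\tau_j}\,dt .
\]
Also $\int Z_{j_0}\,d\PP\le C$, uniformly in $h$. Choose $h=d_0k$ and sum over
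$j_0\le j<k$. Since $\zeta_X\le h+z_X$ and $4d_0=\mu$, we obtain
\[
\sup_{0\le t\le T'}A_{\tau_k}\zeta_X(t)\le\mu k+R_k(X),
\]
where $R_k\ge0$ and
\[
\int R_k\,d\PP\le C+Ck\big(k\cdot k^{-3/2}+k^{-2}\big)\le Ck^{1/2}.
\]
By Fatou's lemma, $\liminf_kR_k/k=0$ for almost every trajectory. Taking a
sequence $T'\uparrow T$ completes the proof.
\end{proof}

\end{document}
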